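\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Compact Resolvent and Asymptotic Stability of a Multilayered Heat-Wave-Wave System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avalos, Geredeli and Muha studied a 3-D heat equation and a 3-D wave equation which interact through a 2-D wave equation on a polyhedral interface. They proved that the generator of this system has no spectrum on the imaginary axis, and that all finite energy solutions tend to zero. We give a short proof of their theorem, wellposedness included. The new point is that the generator has compact resolvent. This follows from one choice of test function and the compactness of the embedding of $H^1$ into $H^{1/2}$ on the interface. Only imaginary eigenvalues remain to be excluded, and the Fourier transform does this. The proof needs no multiplier identity, elliptic regularity, Tauberian theorem or convexity.
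\vskip.3cm
\noindent\textbf{Key terms:} Fluid-structure interaction, multilayered structure, compact resolvent, strong stability
\end{abstract}

\section{Introduction}

\subsection{Motivation and Literature}

With arterial walls in mind, Muha and \v{C}ani\'c \cite{MC} introduced a fluid-structure interaction (FSI) model whose structure has a thin and a thick elastic layer. Avalos, Geredeli and Muha \cite{AGM} analyzed a linear prototype, with a heat equation for the fluid and a wave equation for each layer. Only the heat component dissipates energy. Their main result \cite[Theorem 2]{AGM} states that the generator $\bA$ nevertheless satisfies $\sigma(\bA)\cap i\mathbb{R}=\emptyset$, and that the semigroup is strongly stable. The spectral assertion is also the starting point for the rational decay rate in \cite{AGM2}. Our purpose is to give a simpler proof of this result.

For the heat-wave system without a thin layer, strong stability is due to Zhang and Zuazua \cite{ZZ}; see Heymo\ss\ \cite{Hey} for Lipschitz domains and variable coefficients. In dimension two or more, the resolvent of that system is not compact \cite{ZZ}, and the multilayered system has likewise been treated by methods designed for noncompact resolvents. The proof in \cite{AGM} combines a wave multiplier identity with the Arendt-Batty theorem \cite{AB}. Avalos and Geredeli \cite{AG} later obtained strong decay for a Lam\'e version without multipliers. They use instead a resolvent criterion of Tomilov, a Holmgren type theorem, and $H^{3/2+\epsilon}$ regularity on polyhedra. A Stokes version is treated in \cite{Ger}, again by way of \cite{AB}.

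It is known that an interface with mass can have a regularizing effect \cite{KZ,MC,Mu}. For the present system, \cite[Remark 5]{AGM} notes that $D(\bA)$ has extra regularity when the interface is smooth or the dimension is two. For polyhedra, \cite{AGM} leaves the compactness of the resolvent undecided, while the introduction of \cite{AG} asserts that it fails. Proposition \ref{compact} below corrects this assertion. The stability results of those papers do not depend on it.

\subsection{PDE Model}

Let $\Omega\subset\mathbb{R}^3$ be a bounded Lipschitz domain with boundary $\Gamma_f$. Let $\Omega_s$ be a Lipschitz polyhedron with $\overline{\Omega}_s\subset\Omega$, such that $\Omega_f=\Omega\setminus\overline{\Omega}_s$ is connected. The geometry of \cite{AGM} is the case of convex $\Omega_s$. The interface $\Gamma_s=\partial\Omega_s$ is the union of the closures of disjoint open polygons $\Gamma_1,\dots,\Gamma_K$. Their corners are called \emph{vertices}. The rest of $\bigcup_j\partial\Gamma_j$ consists of open segments, called \emph{edges}, each shared by two polygons. We write $\nu$ for the unit normal on $\Gamma_s$ pointing into $\Omega_s$, and $n_j$ for the outer unit normal to $\partial\Gamma_j$ in the plane of $\Gamma_j$. The system is
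\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
u_t=\Delta u \ \text{ in }\Omega_f,\qquad u=0 & \text{on }\Gamma_f,\\[3pt]
\partial_t^2h_j-\Delta h_j+h_j=\partial_\nu w-\partial_\nu u & \text{on }\Gamma_j,\\[3pt]
h_j=h_l,\qquad \partial_{n_j}h_j=-\partial_{n_l}h_l & \text{on each edge shared by }\Gamma_j,\Gamma_l,\\[3pt]
w_{tt}=\Delta w \ \text{ in }\Omega_s,\qquad w_t=\partial_th_j=u & \text{on }\Gamma_j.
\end{array}
\right.
\end{equation}
We regard the family $(h_j)$ as one function $h$ on $\Gamma_s$. The state $[u,h,h_t,w,w_t]$ evolves in the Hilbert space $\bH$ of all
\[
\Phi=[u_0,h_0,h_1,w_0,w_1]\in L^2(\Omega_f)\times H^1(\Gamma_s)\times L^2(\Gamma_s)\times H^1(\Omega_s)\times L^2(\Omega_s)
\]
such that $w_0|_{\Gamma_s}=h_0$, with the norm
\[
\|\Phi\|_{\bH}^2=\|u_0\|_{\Omega_f}^2+\|h_0\|_{H^1(\Gamma_s)}^2+\|h_1\|_{\Gamma_s}^2+\|\nabla w_0\|_{\Omega_s}^2+\|w_1\|_{\Omega_s}^2 .
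\]

\subsection{Novelty and Challenges}

The main difficulty in \cite{AGM} is the continuous spectrum. To exclude it, the flux $\partial_\nu w_0$ is estimated along a sequence of approximate eigenvectors, using a Dirichlet map, $H^2$ regularity on convex domains, a multiplier identity and interpolation. The point $0$ and the residual spectrum are handled by two further arguments.

Compactness of the resolvent replaces all of these steps. For the velocities, compactness is just Rellich's theorem. For the displacement $w_0$, we extend it to the fluid region and use the extension as a test function. This expresses the elastic energy of both layers through $L^2$ pairings and one gradient term over $\Omega_f$. In $\Omega_f$ the extension is controlled by the $H^{1/2}(\Gamma_s)$ norm of $h_0$, whereas the energy of the thin layer controls the $H^1(\Gamma_s)$ norm. So the gradient term is of lower order too. Without the thin layer, this spare half derivative is not available.

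The other ingredients are known. Merging the velocities into one function on $\Omega$ is a standard device in FSI; see \cite{Du,Hey}. The space $\bW$ below and the variational equation used for maximality are those of \cite{AGM}, in different notation. The overdetermined eigenvalue problem in Lemma \ref{point} also ends the argument in \cite{AGM}, and its solution by the Fourier transform is folklore. Theorem \ref{crit} is a classical form of the invariance principle \cite{Ben,DS}, whose proof we include.

\subsection{Notation}

Function spaces are complex, and pairings are antilinear in the second argument. The symbols $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ refer to $L^2(D)$, and $\langle\cdot,\cdot\rangle$ denotes duality. The spaces $H^s(\Gamma_s)$, $|s|\le1$, are defined by Lipschitz graph charts. These charts are affine on each polygon. Hence $H^1(\Gamma_s)$ consists of the families $h_j\in H^1(\Gamma_j)$ whose traces agree on the edges, which is the description used in \cite{AGM}. We put $\|h\|^2_{H^1(\Gamma_s)}=\sum_j(\|\nabla h_j\|_{\Gamma_j}^2+\|h_j\|_{\Gamma_j}^2)$. We use the following textbook facts; see, e.g., \cite[Chapter 3]{McL}.
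\begin{itemize}
\item The trace map $H_0^1(\Omega)\to H^{1/2}(\Gamma_s)$ is bounded and has a bounded right inverse $R$.
\item The embeddings $H^1_0(\Omega)\subset L^2(\Omega)$ and $H^1(\Gamma_s)\subset H^{1/2}(\Gamma_s)\subset L^2(\Gamma_s)$ are compact.
\item Lipschitz functions are dense in $H^1(\Gamma_s)$.
\end{itemize}

\section{Main Results}

\subsection{The Generator}

With $q=\partial_\nu w_0-\partial_\nu u_0$, the operator associated with \eqref{pde} in \cite{AGM} is
\begin{equation}\label{A}
\bA[u_0,h_0,h_1,w_0,w_1]=\big[\Delta u_0,\ h_1,\ (\Delta h_{0j}-h_{0j}+q|_{\Gamma_j})_{j=1}^K,\ w_1,\ \Delta w_0\big].
\end{equation}
Its domain $D(\bA)$ consists of the elements of $\bH$ which satisfy, for all $j$,
\begin{description}
\item[(A.i)] $u_0\in H^1(\Omega_f)$, $h_{1j}\in H^1(\Gamma_j)$, $w_1\in H^1(\Omega_s)$;
\item[(A.ii)] (a) $\Delta u_0\in L^2(\Omega_f)$, $\Delta w_0\in L^2(\Omega_s)$, \ (b) $\Delta h_{0j}+q|_{\Gamma_j}\in L^2(\Gamma_j)$,\\ (c) $\partial_{n_j}h_{0j}\in H^{-1/2}(\partial\Gamma_j)$;
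\item[(A.iii)] $u_0|_{\Gamma_f}=0$ and $u_0|_{\Gamma_j}=h_{1j}=w_1|_{\Gamma_j}$;
\item[(A.iv)] (a) $h_{1j}=h_{1l}$ and (b) $\partial_{n_j}h_{0j}=-\partial_{n_l}h_{0l}$, as distributions on each edge shared by $\Gamma_j$ and $\Gamma_l$.
\end{description}
The normal derivatives are defined by Green's formula. Thus $q\in H^{-1/2}(\Gamma_s)$ and $\partial_{n_j}h_{0j}$ are given, for $\varphi\in H_0^1(\Omega)$ and $\psi\in H^1(\Gamma_j)$, by
\begin{align}
-\langle q,\varphi\rangle&=(\nabla u_0,\nabla\varphi)_{\Omega_f}+(\Delta u_0,\varphi)_{\Omega_f}+(\nabla w_0,\nabla\varphi)_{\Omega_s}+(\Delta w_0,\varphi)_{\Omega_s},\label{G1}\\
\langle\partial_{n_j}h_{0j},\psi\rangle&=(\nabla h_{0j},\nabla\psi)_{\Gamma_j}+(\Delta h_{0j}+q|_{\Gamma_j},\psi)_{\Gamma_j}-\langle q_j,\psi\rangle.\label{G2}
\end{align}
Here, as is implicit in \cite{AGM}, the flux is split into functionals $q_j\in H^1(\Gamma_j)'$ with $\sum_j\langle q_j,\psi|_{\Gamma_j}\rangle=\langle q,\psi\rangle$ for $\psi\in H^1(\Gamma_s)$. Such a splitting exists by the Hahn-Banach theorem, and Lemma \ref{weak} shows that every choice gives the same operator. The right side of \eqref{G2} vanishes on $H_0^1(\Gamma_j)$, so (A.ii)(c) follows from (a) and (b).

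\begin{theorem}\label{well}
The operator $\bA$ generates a $C_0$-semigroup of contractions on $\bH$.
\end{theorem}

\begin{theorem}\label{SS}
The resolvent of $\bA$ is compact, $\sigma(\bA)\cap i\mathbb{R}=\emptyset$, and
\[
\lim_{t\to\infty}\|e^{\bA t}\Phi\|_{\bH}=0\qquad\text{for every }\Phi\in\bH .
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{AGM}. What is added is the compactness of the resolvent and the case of nonconvex $\Omega_s$.
\end{remark}

\begin{remark}
The polyhedral structure and the dimension enter only in Lemma \ref{weak}, which rewrites $\bA$ in the weak form \eqref{W}. If \eqref{W} is taken as the definition of $\bA$, both theorems hold, with the same proofs, for any Lipschitz interface in any dimension $n\ge2$. This covers the planar and the smooth variants in \cite[Remarks 3 and 4]{AGM}. For these, Lemma \ref{weak} is proved as below, but without the density argument.
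\end{remark}

\section{Wellposedness--\textit{Proof of Theorem \ref{well}}}

We split a state into its displacement $w=w_0$, which determines $h_0$, and its velocity $v=[u_0,h_1,w_1]$. Set
\begin{align*}
\bS&=\{w\in H^1(\Omega_s):\ w|_{\Gamma_s}\in H^1(\Gamma_s)\},\\
\bL&=L^2(\Omega_f)\times L^2(\Gamma_s)\times L^2(\Omega_s),\\
\bW&=\{\varphi\in H_0^1(\Omega):\ \varphi|_{\Gamma_s}\in H^1(\Gamma_s)\},
\end{align*}
and define the elastic and the dissipative forms
\[
a(w,\varphi)=(\nabla w,\nabla\varphi)_{\Omega_s}+(w,\varphi)_{H^1(\Gamma_s)},\qquad d(v,\varphi)=(\nabla v,\nabla\varphi)_{\Omega_f}.
\]
By Poincar\'e's inequality, $\bS$ and $\bW$ are Hilbert spaces with inner products $a$ and $a+d$, respectively. Moreover, $\bH=\bS\times\bL$ isometrically. Restriction to $\Omega_f$, $\Gamma_s$ and $\Omega_s$ embeds $\bW$ compactly in $\bL$. Every $\psi\in H^1(\Gamma_s)$ is the trace of an element of $\bW$, namely $R\psi$.

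\begin{lemma}\label{weak}
Let $[w,v],[f,g]\in\bH$. Then $[w,v]\in D(\bA)$ and $\bA[w,v]=[f,g]$ if and only if
\begin{equation}\label{W}
v\in\bW,\qquad v|_{\Omega_s}=f,\qquad a(w,\varphi)+d(v,\varphi)+(g,\varphi)_{\bL}=0\quad\text{for all }\varphi\in\bW .
\end{equation}
\end{lemma}

\begin{proof}
Conditions (A.i), (A.iii) and (A.iv)(a) together say that $v\in\bW$, and the displacement part of \eqref{A} is $v|_{\Omega_s}$. Suppose that $v\in\bW$, that (A.ii) holds, and that $g$ is the velocity part of \eqref{A}. Summing \eqref{G2} over $j$ and inserting \eqref{G1}, we get
\begin{equation}\label{N}
a(w,\varphi)+d(v,\varphi)+(g,\varphi)_{\bL}=N(\varphi|_{\Gamma_s}),\qquad N(\psi):=\sum_j\langle\partial_{n_j}h_{0j},\psi\rangle ,
\end{equation}
for all $\varphi\in\bW$.

We claim that (A.iv)(b) holds if and only if $N=0$ on $H^1(\Gamma_s)$. Indeed, $N(\psi)$ depends only on the values of $\psi$ on the edges, and (A.iv)(b) says that $N(\psi)=0$ whenever these values form a test function supported in one edge. In that case, mollifying along the edges and summing gives $N(\psi)=0$ for all Lipschitz $\psi$ which vanish near the vertices. For a general Lipschitz $\psi$, let $r$ be the distance to the set of vertices and $\chi_\epsilon=\min\{1,(r/\epsilon-1)^+\}$. The gradient of $\chi_\epsilon$ is bounded by $1/\epsilon$ and supported in a set of area $O(\epsilon^2)$. So $\chi_\epsilon\psi\rightharpoonup\psi$ in $H^1(\Gamma_s)$ as $\epsilon\to0$, and $N(\psi)=0$. The claim follows by density. With \eqref{N}, it proves that \eqref{W} is necessary.

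Conversely, assume \eqref{W}. Test functions supported in $\Omega_f$ or in $\Omega_s$ give $\Delta u_0=g$ in $\Omega_f$ and $\Delta w_0=g$ in $\Omega_s$. By \eqref{G1}, the equation in \eqref{W} then becomes
\[
(h_0,\psi)_{H^1(\Gamma_s)}+(g,\psi)_{\Gamma_s}=\langle q,\psi\rangle,\qquad\psi\in H^1(\Gamma_s).
\]
Taking $\psi\in C_c^\infty(\Gamma_j)$ gives $\Delta h_{0j}-h_{0j}+q|_{\Gamma_j}=g$ on $\Gamma_j$. Thus (A.ii) holds and $g$ is the velocity part of \eqref{A}. Finally, \eqref{N} gives $N=0$, which is (A.iv)(b).
\end{proof}

From here on we use only \eqref{W}.

\medskip
\begin{proof}[Proof of Theorem \ref{well}]
\emph{Step 1 (Dissipativity).} For $\Phi=[w,v]\in D(\bA)$, the choice $\varphi=v$ in \eqref{W} gives
\begin{equation}\label{diss}
\re(\bA\Phi,\Phi)_{\bH}=\re\big[a(v,w)-a(w,v)-d(v,v)\big]=-d(v,v)\le0 .
\end{equation}

\noindent\emph{Step 2 (Maximality).} Given $[f,g]\in\bH$, the Riesz representation theorem provides $v\in\bW$ with
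\[
a(v,\varphi)+d(v,\varphi)+(v,\varphi)_{\bL}=(g,\varphi)_{\bL}-a(f,\varphi)\qquad\text{for all }\varphi\in\bW .
\]
Put $w=v|_{\Omega_s}+f$. By \eqref{W}, $\bA[w,v]=[w-f,v-g]$, so $I-\bA$ is onto. A dissipative operator on a Hilbert space with this property is densely defined and generates a contraction semigroup, by the Lumer-Phillips theorem \cite[Section 1.4]{Pazy}.
\end{proof}

\section{Strong Stability--\textit{Proof of Theorem \ref{SS}}}

We will apply the following classical criterion; compare \cite{Ben,DS}.

\begin{theorem}\label{crit}
Let $A$ generate a $C_0$-semigroup of contractions $T(t)$ on a complex Hilbert space $X$. Suppose that $D(A)$, with the graph norm, is compactly embedded in $X$, and that $A$ has no eigenvalue in $i\mathbb{R}$. Then $A$ has compact resolvent, $\sigma(A)\cap i\mathbb{R}=\emptyset$, and $T(t)x\to0$ as $t\to\infty$ for all $x\in X$.
\end{theorem}

\begin{proof}
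The operator $B=(I-A)^{-1}$ is compact, and $i\beta-A=(I-(1-i\beta)B)(I-A)$. For real $\beta$ the first factor is injective, hence invertible by the Fredholm alternative. So $i\mathbb{R}\subset\rho(A)$.

The vectors whose orbits have constant norm form the closed invariant subspace $X_0=\bigcap_{t\ge0}\ker(I-T(t)^*T(t))$. It is also invariant under $A^{-1}$, since $A^{-1}x=-\lim_{\lambda\downarrow0}\int_0^\infty e^{-\lambda t}T(t)x\,dt$. For $x\in X_0$, differentiating the constant $\|T(t)A^{-1}x\|^2$ at $t=0$ gives $\re(x,A^{-1}x)=0$. Thus $iA^{-1}$ is compact and self-adjoint on $X_0$. It has no eigenvector there, as $A$ has no imaginary eigenvalue. Hence $X_0=\{0\}$.

For $x\in D(A)$, the norm $\|T(t)x\|$ decreases to a limit $\ell$. The orbit is bounded in $D(A)$, so $T(t_n)x\to y$ in $X$ for some $t_n\to\infty$. Then $\|T(t)y\|=\ell$ for all $t\ge0$, whence $y\in X_0$ and $\ell=0$. Density and contractivity extend this to all $x\in X$.
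\end{proof}

\subsection{Spectral Analysis of the Generator $\bA$}

To verify the two hypotheses, we use the bounded extension operator $E:\bS\to\bW$ given by
\[
Ew=w\ \text{ in }\Omega_s,\qquad Ew=R(w|_{\Gamma_s})\ \text{ in }\Omega_f .
\]
It satisfies
\begin{equation}\label{E}
\|\nabla Ew\|_{\Omega_f}\le C\|w\|_{H^{1/2}(\Gamma_s)} .
\end{equation}

\begin{proposition}\label{compact}
The embedding $D(\bA)\subset\bH$ is compact.
\end{proposition}

\begin{proof}
Let $\Phi_n=[w_n,v_n]\rightharpoonup0$ in the Hilbert space $D(\bA)$, and write $\bA\Phi_n=[f_n,g_n]$. We must show that $\Phi_n\to0$ in $\bH$. By \eqref{W} and \eqref{diss},
\[
\|v_n\|_{\bW}^2=a(f_n,f_n)-\re(\bA\Phi_n,\Phi_n)_{\bH}
\]
is bounded. Since $\bW\subset\bL$ is compact, $v_n\to0$ in $\bL$. Now take $\varphi=Ew_n$ in \eqref{W} and use \eqref{E}:
\[
\|w_n\|_{\bS}^2=-d(v_n,Ew_n)-(g_n,Ew_n)_{\bL}\le C\big(\|w_n\|_{H^{1/2}(\Gamma_s)}+\|Ew_n\|_{\bL}\big).
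\]
We have $w_n\rightharpoonup0$ in $\bS$, and the embeddings $H^1(\Gamma_s)\subset H^{1/2}(\Gamma_s)$ and $\bW\subset\bL$ are compact. So the right side tends to zero.
\end{proof}

\begin{lemma}\label{point}
The operator $\bA$ has no eigenvalue in $i\mathbb{R}$.
\end{lemma}

\begin{proof}
Let $\bA[w,v]=i\beta[w,v]$ with $\beta\in\mathbb{R}$, possibly zero. By \eqref{diss}, $\nabla v=0$ in the connected set $\Omega_f$. As $v\in H_0^1(\Omega)$, it follows that $v$ vanishes in $\Omega_f$, and hence on $\Gamma_s$. So \eqref{W} reads
\begin{equation}\label{eig}
v|_{\Omega_s}=i\beta w,\qquad a(w,\varphi)=-i\beta(v,\varphi)_\Omega\quad\text{for all }\varphi\in\bW .
\end{equation}
For $\varphi\in C_c^\infty(\Omega)\subset\bW$ we obtain
\[
(\nabla v,\nabla\varphi)_\Omega=a(v,\varphi)=i\beta\,a(w,\varphi)=\beta^2(v,\varphi)_\Omega .
\]
Since $v$ has compact support in $\Omega$, its extension by zero solves $-\Delta v=\beta^2v$ in all of $\mathbb{R}^3$. The Fourier transform $\hat v\in L^2(\mathbb{R}^3)$ then satisfies $(|\xi|^2-\beta^2)\hat v(\xi)=0$ almost everywhere, so $v=0$. Finally, $\varphi=Ew$ in \eqref{eig} gives $a(w,w)=0$, that is, $w=0$.
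\end{proof}

\begin{proof}[Proof of Theorem \ref{SS}]
By Theorem \ref{well}, Proposition \ref{compact} and Lemma \ref{point}, the operator $\bA$ satisfies the hypotheses of Theorem \ref{crit}, which gives all three assertions.
\end{proof}

\end{document}
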